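# A short self-contained proof of the entropy formula for orthogonal polynomials in the Szegő class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckermann, Martínez-Finkelshtein, Rakhmanov and Wielonsky found an asymptotic formula for the entropy of the orthonormal polynomials of an arbitrary Szegő weight on $[-1,1]$. We prove it using orthogonal projection, the Taylor series of the logarithm and dominated convergence. No result about orthogonal polynomials is assumed, not even Szegő's asymptotics. We also extend the formula to measures with a singular part and to the sharp value of its cut-off parameter.

## 1. Introduction

Let $w\ge0$ be a weight on $[-1,1]$ with $\int w\,dx=1$, and let $p_n$ be its orthonormal polynomials. Put

$$
\rho(x)=\frac1{\pi\sqrt{1-x^2}},\qquad W=\frac w\rho .
$$

The weight is in the *Szegő class* if $\log W\in L^1(\rho\,dx)$. In that case we write

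$$
S=S(\rho,w)=\int_{-1}^1\log W\;\rho\,dx .
$$

With $0\log0=0$ and $\log^+=\max(\log,0)$, the entropy and its tail are

$$
E_n=-\int_{-1}^1p_n^2\log(p_n^2)\,w\,dx,\qquad
T_n(M)=\int_{\{p_n^2W\ge M^2\}}p_n^2\log^+(p_n^2)\,w\,dx .
$$

**Theorem** ([3, Theorem 1]). *If $w$ is in the Szegő class and $M>\sqrt2$, then*

$$
E_n=S+\log2-1-T_n(M)+o(1),\qquad n\to\infty. \tag{1}
$$

In particular, $\limsup E_n\le S+\log2-1$. The entropy tends to this bound along a subsequence if and only if $T_n(M)\to0$ along it.

### Previous work

Aptekarev, Buyarov and Dehesa [2] proved that $E_n\to S+\log2-1$ for Jacobi weights and for Bernstein–Szegő (Dini–Lipschitz) weights. The theorem for the whole Szegő class is due to Beckermann, Martínez-Finkelshtein, Rakhmanov and Wielonsky [3]. Denisov and Kupin [4] later showed that $E_n$ can be unbounded for a Szegő measure with a singular part. Entropy asymptotics on the unit circle, under stronger hypotheses on the weight, appear in [1, 5].

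The only earlier proof of (1) that I know is the one in [3]. It quotes three results:

- Szegő's $L^2$ asymptotics, with a phase given by a conjugate function;
- a Fejér-type averaging lemma for measurable phases [2, Lemma 2.1];
- the value of the entropy of the Chebyshev polynomials.

It then proves a lemma on truncations of $p_n\sqrt W$ and splits $E_n$ into three terms. Two of these are split again, according to the sizes of $W$ and of $p_n$.

### What is new

The contribution is a simpler proof. As in [3], we compare $p_n^2W$ with an oscillating function, but we quote none of the three results above.

- **The phase need not be identified.** Any fixed unimodular factor serves, and one is supplied by a unit vector orthogonal to a subspace (Step 1). This avoids the Szegő function, conjugate functions, orthogonal polynomials on the circle and the asymptotics of leading coefficients.
- **One Taylor series replaces both the averaging lemma and the Chebyshev entropy** (Step 2). Its constant term is the $1$ in $\log2-1$.
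- **The truncation lemma and the splittings disappear** (Step 3). We treat $E_n+T_n(M)$ as a single integral, whose integrand has an integrable majorant independent of $n$.

A reader who takes Szegő's asymptotics for granted, as [3] does, needs only Steps 2 and 3. Beyond basic measure theory and Hilbert space geometry, the full proof uses only Jensen's inequality, the sub-mean-value inequality for $\log|q|$ with $q$ a polynomial, uniqueness of Fourier coefficients and the Riemann–Lebesgue lemma.

Some of the devices are borrowed. The construction of the vector $v$ in Step 1 is the classical argument of Helson and Lowdenslager [6]. Comparing $p_n$ with a symmetrized function on the circle goes back to Bernstein and Szegő; see [8, Chapter XII]. The series in Step 2 is related to the contour computation for Bernstein weights in [3, Proposition 1], and it is used for a different problem in [7, Lemma 4.1].

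## 2. Proof of the theorem

Write $z=e^{i\theta}$, $x=\cos\theta=(z+z^{-1})/2$ and $dm=d\theta/2\pi$. We regard functions of $x$ as functions on the unit circle that are invariant under $z\mapsto1/z$. Then $\rho\,dx$ becomes $dm$, and $w\,dx$ becomes $d\mu=W\,dm$. Both $W$ and $\log W$ lie in $L^1(m)$, and $S=\int\log W\,dm$. Set

$$
t_n=p_n^2W .
$$

### Step 1. Approximating $t_n$

*There is a measurable function $u$ with $|u|=1$ such that*

$$
\int|t_n-s_n|\,dm\to0,\qquad\text{where}\quad s_n=1+\operatorname{Re}(z^{2n}u)\in[0,2]. \tag{2}
$$

In this step, norms and inner products are those of the complex space $L^2(\mu)$. Let $\mathcal H$ be the closure of the polynomials in $z$. Then $z\mathcal H$ is the closure of the polynomials vanishing at $0$. For a polynomial $q$ with $q(0)=1$, Jensen's inequality and the sub-mean-value inequality give

$$
\log\|q\|^2\ge\int\log|q|^2\,dm+S\ge S .
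$$

Hence $1\notin z\mathcal H$, and we can choose a unit vector $v\in\mathcal H$ orthogonal to $z\mathcal H$. Then $\int z^k|v|^2W\,dm=\langle z^kv,v\rangle=0$ for $k\ge1$, and by conjugation also for $k\le-1$. So $|v|^2W=1$ almost everywhere.

Define

$$
u(z)=\frac{v(1/z)}{v(z)},\qquad G_n(z)=\frac{z^{-n}v(z)+z^nv(1/z)}{\sqrt2}.
$$

Since $W(1/z)=W(z)$, we have $|u|=1$ and

$$
|G_n|^2W=\tfrac12|1+z^{2n}u|^2=s_n .
$$

Thus $\|G_n\|^2=\int s_n\,dm\to1$ by the Riemann–Lebesgue lemma. We need two more facts.

(a) *$G_n\perp p_k$ for $k<n$.* Indeed, $z^np_k$ is a polynomial in $z$ vanishing at $0$, so $\langle z^{-n}v,p_k\rangle=\langle v,z^np_k\rangle=0$. The substitution $z\mapsto1/z$ gives the same for the other term of $G_n$.

(b) *The distance from $G_n$ to $\operatorname{span}(p_0,\dots,p_n)$ tends to $0$.* Indeed, take a polynomial $q$ with $\|v-q\|<\varepsilon$. For $n\ge\deg q$, the function $(z^{-n}q(z)+z^nq(1/z))/\sqrt2$ is a polynomial in $x$ of degree at most $n$, and it lies within $\sqrt2\,\varepsilon$ of $G_n$.

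By (a), the orthogonal projection of $G_n$ onto this span is a multiple $c_np_n$. By (b), $\|G_n-c_np_n\|\to0$. Therefore $|c_n|\to1$ and $\big\||G_n|-|p_n|\big\|\to0$. The Cauchy–Schwarz inequality now gives (2):

$$
\int|t_n-s_n|\,dm=\int\big|p_n^2-|G_n|^2\big|\,d\mu\le\big\||p_n|-|G_n|\big\|\,(1+\|G_n\|)\to0 .
$$

### Step 2. The entropy of $s_n$

*We have*

$$
\int s_n\log\frac W{s_n}\,dm\to S+\log2-1. \tag{3}
$$

Put $\zeta_n=z^{2n}u$. The Riemann–Lebesgue lemma, applied to $u^kh$, gives

$$
\int\zeta_n^k\,h\,dm\to0\qquad\text{for every integer }k\ne0\text{ and every }h\in L^1(m). \tag{4}
$$

In particular, $\int s_n\log(2W)\,dm\to S+\log2$. It remains to show that $\int s_n\log(2s_n)\,dm\to1$.

Multiplying out the Taylor series of the logarithm gives

$$
\Phi(\zeta):=\frac{(1+\zeta)^2}{\zeta}\log(1+\zeta)=1+\frac32\zeta+\sum_{k\ge2}\frac{2(-1)^k}{k(k^2-1)}\,\zeta^k .
$$

The series converges uniformly for $|\zeta|\le1$, and $\Phi(-1)=0$ by continuity. If $|\zeta|=1$ and $s=1+\operatorname{Re}\zeta$, then $(1+\zeta)^2/\zeta=|1+\zeta|^2=2s$, so $\operatorname{Re}\Phi(\zeta)=s\log(2s)$. By uniform convergence and (4),

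$$
\int s_n\log(2s_n)\,dm=\operatorname{Re}\int\Phi(\zeta_n)\,dm\to1 .
$$

### Step 3. Dominated convergence

At each point $z$ where $0<W<\infty$, define

$$
H(z,t)=\begin{cases}t\log(W/t),&0\le t<M^2,\\[2pt] t\log^+(W/t),&t\ge M^2.\end{cases}
$$

Since $\log y+\log^+(1/y)=\log^+y$, we have the exact identity

$$
E_n+T_n(M)=\int H(z,t_n)\,dm .
$$

Moreover, for all $t\ge0$,

$$
-M^2\log^+(M^2/W)\le H(z,t)\le W. \tag{5}
$$

The upper bound follows from $\log^+y\le y$. The lower bound holds because $H$ can be negative only when $t<M^2$. Both bounds are $m$-integrable.

By (2), every subsequence has a further subsequence along which $t_n-s_n\to0$ almost everywhere. Since $s_n\le2<M^2$, for almost every $z$ both $t_n(z)$ and $s_n(z)$ then eventually lie in $[0,M^2)$. On that interval $H(z,\cdot)$ is uniformly continuous, so $H(z,t_n)-H(z,s_n)\to0$ almost everywhere. By (5) and dominated convergence,

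$$
\int\big(H(z,t_n)-H(z,s_n)\big)\,dm\to0
$$

along the further subsequence, and hence along the whole sequence. Finally, $H(z,s_n)=s_n\log(W/s_n)$, so (3) gives

$$
E_n+T_n(M)\to S+\log2-1 .\qquad\blacksquare
$$

## 3. Complements

The proof of the theorem is complete. The same argument gives three further results.

### 3.1. The second theorem of [3]

Keep $t_n$ and $s_n$, but replace $W$ by $1$, and so $S$ by $0$, in Step 2 and in the definition of $H$. Steps 2 and 3 then give, for $M>\sqrt2$,

$$
-\int t_n\log t_n\,dm=\log2-1-\int_{\{t_n\ge M^2\}}t_n\log t_n\,dm+o(1).
$$

This is [3, Theorem 2].

### 3.2. The sharp range of $M$

**Proposition 1.** *For every Szegő weight, (1) also holds with $M=\sqrt2$. For $0<M<\sqrt2$, it fails for $w=\rho$.*

*Proof.* Fix $k\ge1$. The function $(s_n/2)^k=4^{-k}|1+\zeta_n|^{2k}$ is a Laurent polynomial in $\zeta_n$ with constant term $4^{-k}\binom{2k}k$. Since $\min(t/2,1)^k$ is Lipschitz for $t\ge0$, (2) and (4) give

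$$
m\{t_n\ge2\}\le\int\min(t_n/2,1)^k\,dm=4^{-k}\binom{2k}k+o(1).
$$

Letting $n\to\infty$ and then $k\to\infty$ shows that $m\{t_n\ge2\}\to0$. Hence

$$
0\le T_n(\sqrt2)-T_n(2)\le\int_{\{t_n\ge2\}}4\log^+(4/W)\,dm\to0 ,
$$

and the case $M=\sqrt2$ follows from the case $M=2$.

If $w=\rho$, then $p_n=\sqrt2\cos n\theta$ for $n\ge1$. So $T_n(2)=0$, while for $M<\sqrt2$ the tail $T_n(M)$ is a positive constant independent of $n$. Since (1) holds with the cut-off $2$, it fails with the cut-off $M$. $\blacksquare$

### 3.3. Measures with a singular part

**Proposition 2.** *Let $\nu=w\,dx+\nu_s$ be a probability measure on $[-1,1]$, with $\nu_s$ singular and $\log(w/\rho)\in L^1(\rho\,dx)$. Let $p_n$ be orthonormal with respect to $\nu$, and define $W$, $S$ and $T_n(M)$ by the same formulas as before. Then, for $M\ge\sqrt2$,*

$$
-\int p_n^2\log(p_n^2)\,d\nu=S+\log2-1-T_n(M)-\int p_n^2\log^+(p_n^2)\,d\nu_s+o(1).
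$$

*Proof.* Let $\mu=W\,dm+\mu_s$ be the measure on the circle that is invariant under $z\mapsto1/z$ and has image $\nu$ under $z\mapsto x$. Run Step 1 in $L^2(\mu)$.

The lower bound for $\|q\|$ persists, because $\|q\|^2\ge\int|q|^2W\,dm$. The computation of Fourier coefficients now gives $|v|^2d\mu=dm$. Thus $|v|^2W=1$ holds $m$-almost everywhere, while $v$, and hence $G_n$, vanishes $\mu_s$-almost everywhere. As before, $\|G_n\|\to1$ and $\big\||G_n|-|p_n|\big\|\to0$. This yields both (2) and $\int p_n^2\,d\nu_s\to0$.

Steps 2 and 3 and the endpoint argument of Proposition 1 use only (2) and the integrability of $W$ and $\log W$. They therefore give (1) for the part of the entropy taken with respect to $w\,dx$. For the singular part,

$$
0\le\int p_n^2\big(\log^+(p_n^2)-\log(p_n^2)\big)\,d\nu_s\le2\int|p_n|\,d\nu_s\le2\Big(\int p_n^2\,d\nu_s\Big)^{1/2}\to0 .
$$

Adding the two parts proves the claim. $\blacksquare$

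## References

1. M. Alexis, A. Aptekarev and S. Denisov, *Continuity of weighted operators, Muckenhoupt $A_p$ weights, and Steklov problem for orthogonal polynomials*, arXiv:1912.09377.
2. A. I. Aptekarev, V. S. Buyarov and J. S. Dehesa, *Asymptotic behavior of the $L^p$-norms and the entropy for general orthogonal polynomials*, Russian Acad. Sci. Sb. Math. **82** (1995), 373–395.
3. B. Beckermann, A. Martínez-Finkelshtein, E. A. Rakhmanov and F. Wielonsky, *Asymptotic upper bounds for the entropy of orthogonal polynomials in the Szegő class*, J. Math. Phys. **45** (2004), 4239–4254. Numbering follows arXiv:math/0311055.
4. S. Denisov and S. Kupin, *On the growth of the polynomial entropy integrals for measures in the Szegő class*, arXiv:1112.5478.
5. S. Denisov and K. Rush, *Orthogonal polynomials on the circle for the weight $w$ satisfying conditions $w,w^{-1}\in\mathrm{BMO}$*, arXiv:1601.03367.
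6. H. Helson and D. Lowdenslager, *Prediction theory and Fourier series in several variables*, Acta Math. **99** (1958), 165–202.
7. J. Lei and T. Zhang, *Proof of the Agler–McCarthy entropy conjecture*, arXiv:2605.03949.
8. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc. Colloq. Publ. **23**, 1975.
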